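\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\alpha}
\newcommand{\n}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\io}{\iota}
\newcommand{\X}{\times}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A short proof that genus two trisections are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Meier and Zupan that a genus two trisection is either a connected sum of genus one trisections or the standard trisection of $S^2 \X S^2$. We minimize the intersections of a cut system for one handlebody with a separating curve that bounds disks in the other two. At the minimum, the wave theorem of Homma, Ochiai, and Takahashi gives all crossings with the cut system the same sign, and a computation with a $2 \X 2$ integer matrix completes the argument.
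\end{abstract}
\maketitle

\section{Introduction}

Gay and Kirby showed that every closed, connected, oriented, smooth 4--manifold $X$ can be cut into three 1--handlebodies \cite{GK}. Such a decomposition $X = X_1 \cup X_2 \cup X_3$ is a \emph{$(g,k)$--trisection} if each $X_i$ is diffeomorphic to $\natural^k(S^1 \X B^3)$, the pairwise intersections are genus $g$ handlebodies $H_\A$, $H_\n$, and $H_\g$, and the triple intersection is their common boundary $\Sigma$. Any two of these three handlebodies form a Heegaard splitting of $\#^k(S^1 \X S^2)$, so trisections can be studied with 3--dimensional tools.

In genus one the classification is an exercise: there is one $(1,1)$--trisection, of $S^1 \X S^3$, and there are two $(1,0)$--trisections, of $\CP^2$ and $\overline{\CP}^2$ \cite{GK}. Meier and Zupan settled genus two, and the purpose of this paper is to give a simpler proof of their theorem.

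\begin{theorem}\cite{MZ}\label{thm:main}
A 4--manifold with a genus two trisection is diffeomorphic to $S^2 \X S^2$ or to $X' \# X''$, where $X',X'' \in \{S^1 \X S^3, \CP^2, \overline{\CP}^2\}$. Up to diffeomorphism, each of these manifolds has exactly one genus two trisection.
\end{theorem}

\begin{proof}
Consider a $(2,k)$--trisection. If $k=2$, then the three handlebodies have the same meridians by Theorem \ref{wald}, and the trisection is the sum of two $(1,1)$--trisections. If $k=1$, then they share a meridian by Proposition \ref{prop:21}. By Lemma \ref{reduce}, the boundary of a one-holed torus containing this meridian splits the trisection into a $(1,1)$--trisection and a $(1,0)$--trisection.

If $k=0$, then a reducible trisection is the sum of two $(1,0)$--trisections, while Proposition \ref{prop:20} and Lemma \ref{triple} show that there is at most one irreducible trisection. The $(2,0)$--trisection of $S^2 \X S^2$ given in \cite{GK} is irreducible, because its intersection form is even, so it is that one.

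This leaves seven trisections. Their oriented 4--manifolds are distinguished by first Betti number and intersection form, which proves uniqueness.
\end{proof}

The difficulty lies in the case $k=0$. The proof in \cite{MZ} keeps one pair of cut systems standard and minimizes their intersections with the third. It then analyzes Whitehead graphs, slopes, and winding numbers, and its hardest case follows a diagram through a sequence of wave moves. From \cite{MZ} we take the plan of applying the wave theorem of Homma, Ochiai, and Takahashi \cite{HOT} to a minimal diagram, and that theorem remains the essential outside input. The main change is the complexity. We count intersections with a \emph{separating} curve that bounds disks in $H_\n$ and $H_\g$. Each of the four $\n$-- and $\g$--curves then lies in a one-holed torus, where it has one of only two forms, and the wave theorem is needed for just two diagrams. For $k=1$, we replace the Dehn surgery theorem of Gabai used in \cite{MZ} with an elementary argument in a cyclic cover of $\Sigma$.

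Hayano gave a short proof for the special class of simplified trisections \cite{Hayano}, and Meier, Schirmer, and Zupan classified trisections with $k \geq g-1$ in every genus \cite{MSZ}. Aranda and Zupan adapted the method of \cite{MZ} to other Heegaard triples, and they also studied triples of disjoint meridians in genus three \cite{AZ}. We do not use these results, but several of our tools are borrowed. Viewing curves as bands of arcs in two one-holed tori is the idea behind the R--R diagrams of Osborne and Stevens \cite{OS}. The change of separating curve in Lemma \ref{opposite} is the move used by Scharlemann \cite{Sch} to study the Goeritz group. The band sum count in Lemma \ref{slide} goes back to Whitehead \cite{Wh}; see Berge \cite{Berge} for genus two. Section \ref{sec:21} uses Kakimizu's way of measuring distance in a cyclic cover \cite{Kak}, and it was suggested by the fact that the cycles in a homology class of a genus two surface form a tree \cite{BBM,Schultens}.

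\subsection{Organization}\

Section \ref{sec:prelims} states the results we quote and describes some configurations of curves that determine a trisection. Section \ref{sec:complexity} defines the complexity, Section \ref{sec:waves} applies the wave theorem, and Section \ref{sec:long} finishes the case $k=0$. Section \ref{sec:21} treats $k=1$.

\section{Preliminaries}\label{sec:prelims}

From now on, $\Sigma$ is a closed, oriented surface of genus two. \emph{Curves} are essential and simple, and they are taken in pairwise minimal position. We write $\io(x,y)$ and $x \cdot y$ for the geometric and algebraic intersection numbers, and we call $x$ and $y$ \emph{dual} if $\io(x,y)=1$. A \emph{meridian} of a handlebody is a nonseparating curve that bounds a disk in it, and a \emph{cut system} is a pair of disjoint, nonisotopic meridians. Cutting $\Sigma$ along a cut system $\A = \{\A_1,\A_2\}$ gives a four-holed sphere $\Sigma_\A$, whose boundary circles $\A_j^\pm$ are the \emph{sides} of the curves $\A_j$. Two arcs in $\Sigma_\A$ are \emph{parallel} if they are properly isotopic. Every curve that misses $\A$ bounds a disk in the handlebody.

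A trisection is determined up to diffeomorphism by the triple $(H_\A,H_\n,H_\g)$ \cite{GK,LP}. It is \emph{reducible} if some separating curve bounds a disk in all three handlebodies, in which case it is a connected sum along that curve. The splittings formed by pairs of handlebodies are described by Waldhausen's theorem.

\begin{theorem}\cite{Wald}\label{wald}
A genus two Heegaard splitting of $\#^k(S^1 \X S^2)$ is the connected sum of $k$ genus one splittings of $S^1 \X S^2$ and $2-k$ genus one splittings of $S^3$.
\end{theorem}

We begin with two ways to recognize a trisection from a few of its meridians.

\begin{lemma}\label{reduce}
A separating curve that misses a meridian of a handlebody $H$ bounds a disk in $H$. In particular, a trisection is reducible if its three handlebodies have meridians $x$, $y$, and $z$, in some order, such that $x$ is dual to $y$ and $z$ misses both.
\end{lemma}

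\begin{proof}
The separating curve bounds a one-holed torus containing the meridian, and compressing this torus gives the disk. For the second statement, take the boundary of a neighborhood of $x \cup y$.
\end{proof}

\begin{lemma}\label{triple}
Up to diffeomorphism, there is at most one irreducible $(2,0)$--trisection in which $H_\A$, $H_\n$, and $H_\g$ have pairwise disjoint meridians $x$, $y$, and $z$.
\end{lemma}

\begin{proof}
Since $S^3$ has no nonseparating sphere, no two of $x$, $y$, and $z$ are isotopic. Thus $\Sigma$ is the double of a pair of pants bounded by these curves. Doubling its three seams gives disjoint curves $x'$, $y'$, and $z'$, where $x'$ misses $x$ and is dual to $y$ and $z$, and similarly for the others.

The handlebody $H_\A$ is determined by a slope in the torus obtained by compressing $\Sigma$ along $x$. In this torus $y$ and $z$ are isotopic, and the slope meets them once because $H_1(H_\A \cup H_\n)=0$. Hence $H_\A$ has the cut system $\{x, t_y^{n_x}(x')\}$ for a unique integer $n_x$, where $t$ denotes a right-handed Dehn twist, and using $t_z$ in place of $t_y$ gives the same integer. Define $n_y$ and $n_z$ in the same way.

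Applying $t_x$, $t_y$, or $t_z$ to the whole diagram adds $(0,1,1)$, $(1,0,1)$, or $(1,1,0)$ to $(n_x,n_y,n_z)$. We may therefore assume that this vector is $(0,0,0)$ or $(1,0,0)$. In the second case, $t_y(x')$ is dual to $z'$ and $y'$ misses both, so the trisection is reducible by Lemma \ref{reduce}.
\end{proof}

Let $(\A,\n)$ be a Heegaard diagram. A \emph{wave} in $\Sigma_\A$ is an essential arc that misses $\n$ and has both ends on the same boundary circle. Waves in $\Sigma_\n$ are defined symmetrically.

\begin{theorem}\cite{HOT}\label{hot}
If $(\A,\n)$ is a genus two Heegaard diagram for $S^3$ with $\io(\A,\n)>2$, then there is a wave in $\Sigma_\A$ or in $\Sigma_\n$.
\end{theorem}

We will use this theorem in the following well-known form. Call a side of one curve of $\A$ a \emph{leaf} of $\Sigma_\A$ if the arcs of $\n \cap \Sigma_\A$ that end on it are all parallel and join it to a side of the other curve of $\A$.

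\begin{lemma}\label{leaf}
Under the hypotheses of Theorem \ref{hot}, either $\Sigma_\A$ or $\Sigma_\n$ has a leaf.
\end{lemma}

\begin{proof}
Suppose that the wave has its ends on $\A_1^+$. It cuts off an annulus containing one other boundary circle of $\Sigma_\A$, and the arcs of $\n$ ending on that circle are parallel and run to $\A_1^+$. If the circle is a side of $\A_2$, it is a leaf. If it is $\A_1^-$, then these arcs account for all the endpoints on $\A_1^+$ as well, so some separating curve misses $\A \cup \n$. The diagram is then a sum of two genus one diagrams for $S^3$, and $\io(\A,\n)=2$.
\end{proof}

\section{A complexity for $(2,0)$--trisections}\label{sec:complexity}

This section and the next two prove the following proposition.

\begin{proposition}\label{prop:20}
A $(2,0)$--trisection is reducible, or its three handlebodies have pairwise disjoint meridians.
\end{proposition}

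Suppose by way of contradiction that we are given a $(2,0)$--trisection for which both conclusions fail. By Theorem \ref{wald}, there is a separating curve $s$ that bounds disks in $H_\n$ and $H_\g$. Any such curve cuts $\Sigma$ into one-holed tori $T_1$ and $T_2$. Each $T_i$ contains a unique meridian $\n_i$ of $H_\n$ and a unique meridian $\g_i$ of $H_\g$, and these are dual because $H_\n \cup H_\g = S^3$. Put $\n = \{\n_1,\n_2\}$ and $\g = \{\g_1,\g_2\}$. Given a cut system $\A$ for $H_\A$, write $|c| = \io(\A,c)$, and define the \emph{complexity} of $(\A,s)$ to be
\[ \bigl(\, |s|,\ |\n_1| + |\g_1| + |\n_2| + |\g_2| \,\bigr). \]
Fix a pair $(\A,s)$ whose complexity is least in the dictionary order, and let $|s| = 2N$. Our assumptions are unchanged if we exchange $T_1$ with $T_2$, or $\n$ with $\g$, so every statement below also holds after these exchanges. By Lemma \ref{reduce}, no meridian of $H_\A$ misses $s$. Therefore
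\begin{equation}\label{star}
\text{each $\A_j$ meets $s$, and each nonseparating curve in $T_i$ meets $\A$.}
\end{equation}
In particular, $N \geq 2$.

We call the $N$ arcs of $\A \cap T_i$ \emph{strands}. The system $\A$ cuts any other curve into \emph{segments}, which are arcs in $\Sigma_\A$. The segments of $s$ are called \emph{gaps}, and the $2N$ points of $\A \cap s$ are called \emph{marked points}. We picture the marked points as equally spaced around $s$.

Let $z$ be a nonseparating curve in $T_i$, with sides $z^\pm$. Call $z$ \emph{short} if $|z| \leq N$ and \emph{long} if $|z|>N$. Cutting $T_i$ along $z$ gives a pair of pants, in which a system of essential arcs is determined by its numbers of endpoints on the three boundary circles. So $\A$ has one of the two forms in Figure \ref{fig:pants}.
\begin{itemize}
\item If $z$ is short, then $|z|$ arcs join $s$ to each of $z^+$ and $z^-$, and a band of $N-|z|$ strands misses $z$. Every strand meets $z$ at most once.
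\item If $z$ is long, then $N$ arcs join $s$ to each of $z^+$ and $z^-$, and $|z|-N$ arcs join $z^+$ to $z^-$. Every strand meets $z$, and all of its crossings have the same sign.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \x in {-0.2,0.2} \draw[red] (\x,-1.4) -- (\x,1.4);
\foreach \y in {-0.2,0,0.2} \draw[red] (-2.2,\y) -- (2.2,\y);
\draw[thick,fill=white] (0,0) circle (0.6);
\draw[very thick] (-2.2,1.4) -- (2.2,1.4) (-2.2,-1.4) -- (2.2,-1.4);
\draw[dashed] (-2.2,-1.4) -- (-2.2,1.4) (2.2,-1.4) -- (2.2,1.4);
\node at (0.65,0.65) {$s$};
\node at (0,0.27) {\scriptsize $I^-$};
\node at (0,-0.27) {\scriptsize $I^+$};
\node at (-1.8,1.12) {$z^-$};
\node at (-1.8,-1.1) {$z^+$};
\node[right] at (2.2,0) {$\hat z$};
\node at (0,-1.85) {(a)};
\begin{scope}[xshift=6cm]
\foreach \x in {-0.4,-0.2,0,0.2,0.4,1.4,1.6} \draw[red] (\x,-1.4) -- (\x,1.4);
\draw[thick,fill=white] (0,0) circle (0.6);
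\draw[very thick] (-2.2,1.4) -- (2.2,1.4) (-2.2,-1.4) -- (2.2,-1.4);
\draw[dashed] (-2.2,-1.4) -- (-2.2,1.4) (2.2,-1.4) -- (2.2,1.4);
\node at (0.8,0) {$s$};
\node at (0,0.27) {\scriptsize $I^-$};
\node at (0,-0.27) {\scriptsize $I^+$};
\node at (-1.8,1.12) {$z^-$};
\node at (-1.8,-1.1) {$z^+$};
\node at (0,-1.85) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The arcs of $\A$ in $T_i$ cut along $z$, with $N=5$ and the dashed edges identified. In (a), $z$ is short and its axis is the middle horizontal strand. In (b), $z$ is long and its breaks are the gaps on the left and right of the hole.}
\label{fig:pants}
\end{figure}

Let $I^\pm(z)$ be the set of marked points joined to $z^\pm$. These two sets are antipodal intervals, each with $\min(|z|,N)$ points. When $|z| \geq N$, they contain all the marked points, and we call the two gaps between them the \emph{breaks} of $z$. In that case the figure shows that
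\begin{equation}\label{gaps}
\text{every gap other than the two breaks is parallel to a segment of $z$.}
\end{equation}

\begin{lemma}\label{dual}
Let $z$ and $z'$ be dual curves in $T_i$.
\begin{enumerate}
\item[(a)] Suppose that $z$ is long, and direct the strands so that they cross $z$ positively. Then all of their crossings with $z'$ have the same sign, so $I^\pm(z') \subset I^\pm(z)$ for a suitable labeling of sides. Moreover, each segment of $z'$ is parallel to a segment of $z$.
\item[(b)] The numbers $|z|$ and $|z'|$ are not both equal to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e$ be an arc of $\A$ joining $z^+$ to $z^-$ in the pair of pants. There is only one such arc up to proper isotopy, so $z'$ is isotopic to the union of $e$ and an arc that spirals monotonically along $z$. The spiral crosses the strands in one direction, say from left to right. It arrives at $e$ from the left and departs to the right, so a small perturbation replaces $e$ with one more crossing in that direction. This representative of $z'$ meets the strands minimally, and each of its segments follows a segment of $z$.

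(b) Otherwise each strand meets both curves once, so it has slope $z+z'$ or $z-z'$. Arcs with these two slopes cannot be disjoint. Thus all strands have the same slope, and the curve of that slope contradicts \eqref{star}.
\end{proof}

A short curve $z \subset T_i$ has an \emph{axis} $\hat z$, the essential arc in $T_i$ that misses $z$ and runs down the middle of the band in Figure \ref{fig:pants}(a). If $N-|z|$ is odd, then $\hat z$ is the middle strand. If $N-|z|$ is even, then $\hat z$ misses $\A$, has half of the band on each side, and ends at the midpoints of two gaps. In both cases its ends are the antipodal points halfway between $I^+(z)$ and $I^-(z)$.

Call short curves $x \subset T_1$ and $y \subset T_2$ \emph{aligned} if their axes have the same ends. The curve $\hat x \cup \hat y$ then misses $x \cup y$ and is dual to every curve in $T_1$ that is dual to $x$. It is therefore nonseparating. Since it either belongs to $\A$ or misses $\A$, it is a meridian of $H_\A$.

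\begin{lemma}\label{opposite}
If $\g_1$ and $\n_2$ are both short, then $|\g_1|=|\n_2|=N$, and their breaks are different.
\end{lemma}

\begin{proof}
The two curves are not aligned, or else $\hat\g_1 \cup \hat\n_2$, $\n_2$, and $\g_1$ would be pairwise disjoint meridians. So the ends of their axes are distinct antipodal pairs, and these alternate around $s$. It remains to rule out $|\g_1|<N$, the case $|\n_2|<N$ being symmetric.

Suppose that $|\g_1|<N$, and let $e_1=\hat\g_1$ and $e_2=\hat\n_2$. If neither arc is a strand, replace $e_1$ with an adjacent strand in its band. This moves each end of $e_1$ only to an endpoint of its gap, so the ends of $e_1$ and $e_2$ still alternate. Now at least one $e_i$ is a strand, and each is a strand or misses $\A$.

Remove a thin neighborhood of $e_1$ from $T_1$, leaving an annulus with core $\g_1$, and add a thin neighborhood of $e_2$. Because the ends alternate, the result is a one-holed torus. Its boundary $s'$ misses $\g_1$ and $\n_2$, so it bounds disks in $H_\g$ and $H_\n$ by Lemma \ref{reduce}. The curve $s'$ meets $\A$ only at marked points, and it avoids the ends of the $e_i$. Hence $|s'| \leq 2N-2$, contrary to minimality.
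\end{proof}

\section{Waves in a minimal diagram}\label{sec:waves}

We now apply Lemma \ref{leaf} to the diagram $(\A,\n)$. A leaf of $\Sigma_\A$ suggests a handle slide, so we first work out what minimality says about that slide.

\begin{lemma}\label{slide}
Suppose that $\n_1$ is long and that $\Sigma_\A$ has a leaf for the diagram $(\A,\n)$. Then $\n_2$ is short and $\g_2$ is long. If $|\n_2|=N$, then $\n_1$ and $\n_2$ have the same breaks.
\end{lemma}

\begin{proof}
Choose labels so that the leaf is $\A_2^+$ and its arcs run to $\A_1^+$. Let $n \geq 1$ be the number of strands of $\A_2$ in each $T_i$. Since $\n_1$ is long, $\io(\A_2,\n_1) \geq n$, so there is a segment $a$ of $\n_1$ from $\A_2^+$ to $\A_1^+$. Let $\A_3$ be the band sum of $\A_1$ and $\A_2$ along $a$. Then $\A'=\{\A_2,\A_3\}$ is a cut system for $H_\A$.

For $c \in \{s,\n_1,\n_2,\g_1,\g_2\}$, let $w(c)$ be the number of segments of $c$ parallel to $a$. All segments of $c$ can be made disjoint from $a$; for $c=\g_1$ this follows from Lemma \ref{dual}(a). A segment parallel to $a$ can be pushed off $\A_3$, and any other segment needs to cross $\A_3$ only once for each of its ends on $\A_1^+ \cup \A_2^+$. Thus $\io(\A_3,c) \leq \io(\A_1,c)+\io(\A_2,c)-2w(c)$, or equivalently
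\begin{equation}\label{change}
\Delta(c) := \io(\A',c)-\io(\A,c) \leq \io(\A_2,c)-2w(c).
\end{equation}

We claim that $w(s) \geq n$. A strand of $\A_2$ in $T_1$ has one end in each of $I^\pm(\n_1)$, and the gaps that leave these ends on the side $\A_2^+$ run in opposite directions around $s$. If both were breaks of $\n_1$, they would be the same break. This break and the strand would form a nonseparating curve in $T_1$ that can be pushed off $\A$, contradicting \eqref{star}. So by \eqref{gaps}, one of the two gaps is parallel to a segment of $\n_1$, and hence to $a$. Such a gap has only one end on $\A_2^+$, so different strands give different gaps. This proves the claim.

Since $\io(\A_2,s)=2n$, inequality \eqref{change} and minimality now give $\Delta(s)=0$ and $w(s)=n$. If $|\n_2|=N$ and the breaks of $\n_1$ and $\n_2$ were different, then by \eqref{gaps} every gap would be parallel to a segment of $\n$. This would give $w(s)=2n$, so the last statement of the lemma holds.

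We turn to the second entry of the complexity. Every segment of $\n_1$, $\n_2$, or $\g_1$ that ends on $\A_2^+$ is parallel to $a$, using Lemma \ref{dual}(a) for $\g_1$. Thus $w(c) = \io(\A_2,c)$ for these three curves, and
\[ \Delta(\n_1)+\Delta(\n_2)+\Delta(\g_1) \leq -n-\io(\A_2,\n_2)-\io(\A_2,\g_1) < -n. \]
The last inequality is strict because $\A_2$, $\n_2$, and $\g_1$ are not pairwise disjoint. By minimality, $\Delta(\g_2)>n$. It follows from \eqref{change} that $\io(\A_2,\g_2)>n$, so $\g_2$ meets some strand more than once and is long. Finally, if $\n_2$ were long, then Lemma \ref{dual}(a) would give $w(\g_2)=\io(\A_2,\g_2)$ and $\Delta(\g_2) \leq 0$. Hence $\n_2$ is short.
\end{proof}

\begin{lemma}\label{nested}
If $\n_1$ is long, then $\n_2$ is short, and $I^\pm(\n_2) \subset I^\pm(\n_1)$ for a suitable labeling of sides.
\end{lemma}

\begin{proof}
We have $\io(\A,\n)>N \geq 2$, so Lemma \ref{leaf} applies. Suppose first that $\Sigma_\n$ has a leaf. The two sides of a long curve are joined by an arc of $\A$, so neither of them is a leaf. Thus $\n_2$ is short, and we may label sides so that every arc of $\A$ leaving $\n_2^+$ runs to $\n_1^+$. A point of $I^+(\n_2) \cap I^-(\n_1)$ would lie on an arc from $\n_2^+$ to $\n_1^-$. Hence $I^+(\n_2) \subset I^+(\n_1)$, and the other inclusion follows by taking antipodes.

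Suppose instead that $\Sigma_\A$ has a leaf. By Lemma \ref{slide}, $\n_2$ is short and $\g_2$ is long. We have now shown in both cases that if $\n_1$ is long then $\n_2$ is short. The symmetric statement, applied to the long curve $\g_2$, shows that $\g_1$ is short. Then $|\n_2|=N$ by Lemma \ref{opposite}, and Lemma \ref{slide} says that $\n_1$ and $\n_2$ have the same breaks. So the required inclusions hold as equalities.
\end{proof}

These lemmas leave a single configuration.

\begin{lemma}\label{positive}
After possibly exchanging $T_1$ and $T_2$, the curves $\n_1$ and $\g_1$ are long and the curves $\n_2$ and $\g_2$ are short. Moreover, all the curves can be oriented so that $\A$ crosses each of these four positively at every intersection.
\end{lemma}

\begin{proof}
If all four curves were short, then Lemma \ref{opposite} and its symmetric version would give $|\n_1|=|\g_1|=N$, contradicting Lemma \ref{dual}(b). So we may assume that $\n_1$ is long. Put $I^\pm=I^\pm(\n_1)$. By Lemmas \ref{nested} and \ref{dual}(a), the curve $\n_2$ is short, and we may label sides so that $I^\pm(\n_2) \subset I^\pm$ and $I^\pm(\g_1) \subset I^\pm$.

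If $\g_1$ were short, then Lemma \ref{opposite} would give $|\g_1|=|\n_2|=N$. These inclusions would be equalities, so $\g_1$ and $\n_2$ would have the same breaks, contrary to that lemma. Thus $\g_1$ is long and $I^\pm(\g_1)=I^\pm$. By Lemma \ref{nested} for $\g$, the curve $\g_2$ is short, and we may label its sides so that $I^\pm(\g_2) \subset I^\pm$.

Every strand in $T_i$ meets $\n_i$ or $\g_i$, so it joins $I^+$ to $I^-$. We can therefore orient $\A$ so that it enters $T_1$ at the points of $I^+$ and enters $T_2$ at the points of $I^-$. By the inclusions above, it then crosses each of the four curves in only one direction, and we orient those curves to make the crossings positive.
\end{proof}

\section{The case in which $\n_1$ and $\g_1$ are long}\label{sec:long}

Keep the orientations and the intervals $I^\pm$ from Lemma \ref{positive}, and put $b_i=|\n_i|=\A \cdot \n_i$ and $c_i=|\g_i|=\A \cdot \g_i$. Let $\delta$ be the curve in $T_1$ with homology class $\n_1-\g_1$, which is dual to both $\n_1$ and $\g_1$. By Lemma \ref{dual}(a), all crossings of $\A$ with $\delta$ have the same sign, so $b_1 \neq c_1$ by \eqref{star}. Exchanging $\n$ and $\g$ if necessary, we may assume that $b_1>c_1$. Then $\A$ crosses $\delta$ positively, $|\delta|=b_1-c_1$, and
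\begin{equation}\label{order}
b_1>c_1>N \geq b_2,c_2>0.
\end{equation}

\begin{lemma}\label{matrix}
We have $|\delta|=|\n_2|$ and $\n_1 \cdot \g_1=-\,\n_2 \cdot \g_2$.
\end{lemma}

\begin{proof}
Let $\eps=(\n_1 \cdot \g_1)(\n_2 \cdot \g_2)=\pm 1$. Since $H_\A \cup H_\n$ and $H_\A \cup H_\g$ are 3--spheres, both $\n$ and $\g$ are bases of $H_1(H_\A)$. So the kernel of $H_1(\Sigma) \to H_1(H_\A)$ contains classes
\[ v_1=\g_1-p\n_1-l\n_2 \qquad\text{and}\qquad v_2=\eps\g_2-l'\n_1-q\n_2, \]
with integer coefficients satisfying $pq-ll'=\pm 1$. The intersection form vanishes on this kernel. From $v_1 \cdot v_2=0$ we get $l'=l$, and from $\A \cdot v_i=0$ we get
\[ c_1=pb_1+lb_2 \qquad\text{and}\qquad \eps c_2=lb_1+qb_2. \]
Eliminating $b_1$ gives $p\eps c_2-lc_1=\pm b_2$. Using \eqref{order}, we find
\[ |p|\,b_1 \leq c_1+|l|\,b_2<(|l|+1)\,b_1 \qquad\text{and}\qquad |l|\,c_1 \leq b_2+|p|\,c_2<(|p|+1)\,c_1. \]
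Thus $|p|=|l|$. This number divides $pq-l^2=\pm 1$, so it equals $1$. Now \eqref{order} forces $p=1$ and $l=-1$, so $b_1-c_1=b_2$. Finally, $q-1=\pm 1$, so
\[ \eps c_2 \leq 2b_2-b_1=b_2-c_1<0, \]
and $\eps=-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:20}]
By Lemma \ref{matrix}, $\delta$ is short. We will show that it is aligned with $\n_2$.

Let $(z,z')$ be either $(\delta,\g_1)$ or $(\n_2,\g_2)$. Draw the torus containing $z$ as in Figure \ref{fig:pants}(a), with the standard orientation of the plane and with $z$ pointing to the right. The strands that meet $z$ cross it positively, so they point downward: they begin at the bottom of the hole and end at its top. The strands that miss $z$ cross $z'$ positively, so they all point to the right if $z \cdot z'=1$ and to the left if $z \cdot z'=-1$. The initial points of all the strands form one of the intervals $I^\pm$, and the terminal points form the other. Order these intervals by the boundary orientation of the one-holed torus, which runs clockwise around the hole. In each interval, the ends of the strands that miss $z$ come first if $z \cdot z'=1$ and last if $z \cdot z'=-1$.

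By Lemma \ref{matrix}, $\delta \cdot \g_1=\n_1 \cdot \g_1=-\,\n_2 \cdot \g_2$. Also, $T_1$ and $T_2$ induce opposite orientations on $s$. So the strands in $T_1$ that miss $\delta$ and the strands in $T_2$ that miss $\n_2$ occupy the same end of $I^+$ and the same end of $I^-$. The two bands have equally many strands, because $|\delta|=|\n_2|$. Hence $I^\pm(\delta)=I^\pm(\n_2)$ for a suitable labeling of sides, and $\delta$ and $\n_2$ are aligned.

The meridian $\hat\delta \cup \hat\n_2$ of $H_\A$ is dual to $\g_1$, and $\n_2$ misses both of these curves. By Lemma \ref{reduce}, the trisection is reducible. This contradiction completes the proof.
\end{proof}

\section{The case in which $k=1$}\label{sec:21}

The remaining case needs neither the wave theorem nor the preceding three sections.

\begin{proposition}\label{prop:21}
The three handlebodies of a $(2,1)$--trisection have a common meridian.
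\end{proposition}

\begin{proof}
By Theorem \ref{wald}, there are common meridians $x$ of $H_\n$ and $H_\g$, $y$ of $H_\A$ and $H_\n$, and $z$ of $H_\A$ and $H_\g$. If two of them coincide we are done, so suppose that they are distinct.

We first show that they are homologous. The meridians of the three handlebodies span three Lagrangian planes in $H_1(\Sigma;\Q)$, any two of which meet in a line. The classes of $x$, $y$, and $z$ are pairwise orthogonal, so their span has dimension at most two. If no two were proportional, this span would equal all three planes, which is impossible. So two are proportional, and their line lies in all three planes. It must then be each of the pairwise intersections, and so $x$, $y$, and $z$ are homologous when suitably oriented. Distinct homologous nonseparating curves in genus two cannot be disjoint, so any two of them intersect.

Cut $\Sigma$ along $x$, and cap off the sides $x^\pm$ with disks to obtain a torus. Say that an arc of $y$ or $z$ \emph{returns} if both of its ends lie on the same side of $x$. Such an arc closes up through the corresponding cap to a loop in the torus. Since $x \cdot y=0$, the curve $y$ has a returning arc, and by counting endpoints it has equally many at $x^+$ and at $x^-$. None of their loops is trivial in the torus, since a trivial one would enclose the other cap and leave no room for a returning arc there. The loops at $x^+$ miss the loops at $x^-$, so they all have the same slope.

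Consider disks bounded by $x$ and $y$ in $H_\n$. An outermost arc of intersection in the second disk shows that this slope is the meridian of the solid torus obtained by cutting $H_\n$ along the first. In the same way, the returning arcs of $z$ have the slope of the meridian of the solid torus obtained from $H_\g$. These slopes differ, because $H_\n \cup H_\g \neq \#^2(S^1 \X S^2)$. Consequently, a returning arc of $y$ and a returning arc of $z$ at opposite sides of $x$ must intersect.

Now pass to the infinite cyclic cover of $\Sigma$ dual to the common homology class. The curves lift to sequences of closed curves $x_n$, $y_n$, and $z_n$, indexed by the deck group, and each lift separates the earlier terms of its sequence from the later ones. Let $d(x,y)$ be the number of lifts of $x$ that meet $y_0$. These lifts are consecutive, and $d(x,y)=d(y,x)$. Use the same notation for the other pairs.

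Put $u=d(x,y)$ and $v=d(x,z)$, and choose indices so that $y_0$ meets $x_1,\dots,x_u$ and $z_0$ meets $x_1,\dots,x_v$. Between $x_u$ and $x_{u+1}$, the curve $y_0$ has an arc returning to $x_u$ and the curve $z_u$ has an arc returning to $x_{u+1}$. Hence $y_0$ meets $z_u$. Between $x_0$ and $x_1$, the curve $y_0$ has an arc returning to $x_1$ and the curve $z_{-v}$ has an arc returning to $x_0$. Hence $y_0$ meets $z_{-v}$. It follows that
\[ d(y,z) \geq u+v+1>d(x,y). \]
Exchanging the roles of $x$ and $z$ gives $d(x,y)>d(y,z)$, a contradiction.
\end{proof}

\end{document}
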